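\documentclass[a4paper,USenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm,mathtools,xspace}

\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\len}{len}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\prob}{\textup{\textsc{TTPVS}}\xspace}
\newcommand{\problong}{\textup{\textsc{Tree-constrained Two-layer Planar Vertex Splitting}}\xspace}

\hideLIPIcs
\nolinenumbers

\title{Tree-Constrained Vertex Splitting: A Short Proof via Euler Trails}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Fixed parameter tractability}
\keywords{two-layer drawings, vertex splitting, Euler trails, parameterized algorithms}

\begin{document}
\maketitle

\begin{abstract}
The crossings in a two-layer drawing of a bipartite graph can be removed by splitting vertices of the bottom layer. Firbas, Ganian, Meunier, and N\"ollenburg studied this task when the order of the top layer must respect a given tree, and proved that a solution with at most $k$ splits can be found in time $\bigO(2^{\bigO(k\log k)}\cdot n+m)$. We give a short proof of their theorem whose only outside ingredient is Euler's characterization of graphs with an Euler trail. It needs no reduction rules, no interval deletion, and no computation of path decompositions. One further counting argument shows that the same algorithm can be run in time $\bigO(2^{13k}\cdot n+m)$, which answers their question about single-exponential time. Their algorithm for trees of bounded degree also follows.
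\end{abstract}

\section{Introduction}

In a two-layer drawing, the two sides of a bipartite graph lie on two horizontal lines and the edges are straight segments. Minimizing crossings in such drawings is NP-hard even when one side has a fixed order~\cite{EW94}. A different way to obtain a readable drawing is \emph{vertex splitting}: a vertex is replaced by two copies that share out its edges, and this is repeated until the graph can be drawn without crossings.

\subparagraph{Problem Formulation.}
In \problong (\prob), introduced by Firbas, Ganian, Meunier, and N\"ollenburg~\cite{FGMN26}, the top vertices are the leaves of a rooted tree $T$ and must appear in the leaf order of some embedding of $T$. The goal is a crossing-free drawing after at most $k$ splits of bottom vertices. The tree models a hierarchy, such as that of the anatomical structures in an organ. If $T$ is a star, the top order is unconstrained. We write $n$ and $m$ for the numbers of vertices and edges of the graph.

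\subparagraph{Related Work.}
Ahmed et al.~\cite{Ahmed23} showed that the unconstrained problem is NP-complete, and that it takes linear time once the top order is fixed. Baumann, Pfretzschner, and Rutter~\cite{BPR23} gave a $k^{\bigO(k)}m$-time algorithm that covers the unconstrained case.

The main theorem of Firbas et al.~\cite{FGMN26} is that \prob is fixed-parameter tractable in $k$ for arbitrary trees. Their proof turns each node of $T$ into a tuple-sorting problem. After a reduction rule is applied, the interaction graph of this problem is shown to be $\bigO(k)$ vertex deletions away from an interval graph with small cliques. Cao's interval deletion algorithm~\cite{Cao16} then yields a path decomposition, along which a dynamic program assembles a colorful directed linear forest.

We keep their bottom-up scheme, their boundaries (with the size bound for subtrees and the use of counts to compute them), and their symbol $\lozenge$ for an unmatched end. Other ingredients also have precedents. Giancarlo, Manzini, Rosone, and Sciortino~\cite{GMRS19} minimize the number of runs in the leaf word of a tree over a constant alphabet, using tables indexed by the first and last letter; see also~\cite{BGT20}. Describing a partial Euler tour by its degree parities and components is due to Ratliff and Rosenthal~\cite{RR83}, and Cambazard and Catusse~\cite{CC18} bound the number of such descriptions single-exponentially in planar grids. Burkard, De\u{\i}neko, and Woeginger~\cite{BDW98} apply the Held--Karp recurrence~\cite{HK62} at the nodes of a tree of bounded degree.

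\subparagraph{Contributions.}
Our \textbf{main contribution} is a short, self-contained proof of the main theorem of~\cite{FGMN26}.

\begin{restatable}[{\cite[Theorem~1]{FGMN26}}]{theorem}{thmsplits}\label{thm:splits}
\prob can be solved in time $\bigO(2^{\bigO(k\log k)}\cdot n+m)$. In particular, it is fixed-parameter tractable in $k$.
\end{restatable}

We view a solution as a word with few runs. Two ideas then do the work. First, each child of a tree node acts as a domino, that is, as an edge joining its two end letters, and an order of the children is an Euler trail. Whether such a trail exists depends only on parities and connectivity, so the dynamic program never has to remember an order. Second, a greedy rule lists the children so that every prefix shares only $\bigO(k)$ letters with the rest of the instance. The proof is complete at the end of \cref{sec:splits}.

Two \textbf{further results} take little extra work. Firbas et al.\ ask whether the dependence on $k$ can be made single-exponential. A closer count of the records in our dynamic program shows that it can.

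\begin{restatable}{theorem}{thmsingle}\label{thm:single}
\prob can be solved in time $\bigO(2^{13k}\cdot n+m)$.
\end{restatable}

We also recover their second theorem, without its factor $\Delta^3$.

\begin{restatable}{theorem}{thmdegree}\label{thm:degree}
If $T$ has maximum degree $\Delta$, then \prob can be solved in time $\bigO(2^{\Delta}\cdot k^3\cdot n+m)$.
\end{restatable}

\section{Preliminaries}

We write $[c]=\{1,\dots,c\}$, use $\triangle$ for symmetric difference, and set $\min\emptyset=\infty$. Running times refer to the word RAM, and in them $k$ stands for $\max(k,2)$.

Multigraphs may have loops, which count twice towards the degree. An \emph{Euler trail} is a walk that uses every edge exactly once. By Euler's theorem, a nonempty multigraph without isolated vertices has an Euler trail from $a$ to $b$ if and only if it is connected, contains $a$, and its set of odd-degree vertices is $\{a\}\triangle\{b\}$. Such a trail can be found in linear time.

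\subsection{Problem-Specific Definitions}

Let $G=(V_t\cup V_b,E)$ be a bipartite graph. A \emph{two-layer drawing} consists of total orders on the top vertices $V_t$ and on the bottom vertices $V_b$. Two edges \emph{cross} if their top ends and their bottom ends are in strictly opposite orders. A \emph{split} replaces a bottom vertex by two bottom vertices whose neighborhoods partition its neighborhood. An \emph{arrangement} of a rooted tree is a left-to-right order of its leaves obtained by ordering the children of every node.

\medskip\noindent
\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule}{%
\problong (\prob)\par\smallskip
\textbf{Input:} A bipartite graph $G=(V_t\cup V_b,E)$, a rooted tree $T$ with leaf set $V_t$, and $k\ge0$.\par
\textbf{Task:} Find at most $k$ splits and a crossing-free two-layer drawing of the resulting graph whose top order is an arrangement of $T$, or report that none exist.}}
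\medskip

An instance is \emph{positive} if it has such a solution. As in~\cite{FGMN26}, we may assume that $G$ has no isolated vertices and that no node of $T$ has exactly one child. Thus $T$ has fewer than $2n$ nodes.

We call the bottom vertices \emph{letters}. Form a tree $T^+$ from $T$ by attaching, for every edge $ux\in E$ with $u\in V_t$, a new leaf below $u$ labeled with the letter $x$. We identify the leaves of $T^+$ with $E$. Every arrangement of $T^+$ spells a word, and a \emph{run} is a maximal interval of leaves with the same label. A \emph{witness} is an arrangement of $T^+$ with at most $|V_b|+k$ runs.

\begin{lemma}[Solutions as Words]\label{lem:words}
An instance is positive if and only if it has a witness. A witness can be turned into a solution in time $\bigO(km)$, and it can exist only if $m<n+k$.
\end{lemma}

\begin{proof}
Given a solution, sort the edges by their top ends, breaking ties by their bottom ends. This is an arrangement of $T^+$. Since no edges cross, the bottom ends are sorted as well. So the edges at each of the at most $|V_b|+k$ bottom vertices are consecutive and lie in a single run.

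Conversely, given a witness, create one bottom vertex for each run, incident with the edges of that run. A letter with $r$ runs needs $r-1$ splits, so at most $k$ splits are used, each computable in time $\bigO(m)$. Order both layers as they appear in the witness. Neither end of an edge ever moves left as we go through the witness, so no edges cross.

Finally, consecutive edges of a witness differ in their top end or in their letter. Hence $m-1\le(|V_t|-1)+(|V_b|+k-1)$.
\end{proof}

\section{A Recurrence Based on Euler Trails}

\subsection{Boundaries}

Let $\lozenge$ be a new symbol. The \emph{boundary} $\partial U$ of a set $U\subseteq E$ consists of $\lozenge$ and all letters that occur both in $U$ and in $E\setminus U$. For a node $X$ of $T^+$, let $L(X)\subseteq E$ be the set of leaves below $X$ and put $\partial X\coloneqq\partial L(X)$. A letter \emph{occurs in $X$} if it occurs in $L(X)$.

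To analyze a positive instance, we fix a witness and order $E$ by it; the algorithm does not know this order. Every run and every set $L(X)$ is then an interval. If $r(x)$ is the number of runs of the letter $x$, then $\sum_x(r(x)-1)\le k$. Call $x$ \emph{split} if $r(x)\ge2$ and \emph{unsplit} otherwise. There are at most $k$ split letters.

\begin{observation}[Boundaries of Intervals]\label{obs:intervals}
If $U$ is a union of $q$ intervals, then $\partial U$ contains at most $2q$ unsplit letters.
\end{observation}

Indeed, the only run of such a letter contains two adjacent leaves of which exactly one is in $U$, and there are at most $2q$ such pairs.

\subsection[The opt Function]{The {\boldmath$\opt$} Function}

Consider the star with center $\lozenge$ and leaf set $V_b$. For a sequence $z$ of its vertices, let $\len(z)$ be the sum of the distances in the star between consecutive entries. For a word $s$, the value $\len(\lozenge s\lozenge)$ is twice the number of runs of $s$.

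A \emph{word of $X$} is a word spelled by an arrangement of the subtree rooted at $X$. It \emph{fits} $(a,b)$ if $a$ is its first letter or $\lozenge$, and $b$ is its last letter or $\lozenge$. For $a,b\in\partial X$, define
\[
\opt_X(a,b)\coloneqq\min\{\,\len(asb)\mid s\text{ is a word of $X$ that fits }(a,b)\,\}.
\]
Arrangements can be reversed, so $\opt_X$ is symmetric. At a leaf labeled $x$, it equals $\len(axb)$. By \cref{lem:words}, the instance is positive if and only if $\opt(\lozenge,\lozenge)\le2(|V_b|+k)$ at the root.

Let $X$ have children $Y_1,\dots,Y_c$, numbered in any way. An \emph{$i$-selection} consists of one undirected edge $x_jy_j$ with $x_j,y_j\in\partial Y_j$ for each $j\in[i]$, where loops are allowed. Its \emph{weight} is $\sum_{j\le i}\opt_{Y_j}(x_j,y_j)$. We regard it as a multigraph whose vertices are the ends of its edges.

\begin{lemma}[Euler Recurrence]\label{lem:euler}
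For $a,b\in\partial X$, the value $\opt_X(a,b)$ is the minimum weight of a $c$-selection that has an Euler trail from $a$ to $b$.
\end{lemma}

\begin{proof}
Take a $c$-selection of finite weight with an Euler trail $a=a_0,a_1,\dots,a_c=b$. If step $j$ uses the edge of the child $Y$, let $s_j$ be a word of $Y$ attaining $\opt_Y(a_{j-1},a_j)$. The weight of the selection is $\len(a_0s_1a_1\cdots s_ca_c)$. By the triangle inequality, it is at least $\len(as_1\cdots s_cb)$, and $s_1\cdots s_c$ is a word of $X$ that fits $(a,b)$.

Conversely, let $s_1\cdots s_c$ attain $\opt_X(a,b)$, where the $s_j$ are words of the children in some order. Put $a_0\coloneqq a$ and $a_c\coloneqq b$. For $0<j<c$, let $a_j$ be the last letter of $s_j$ if this is also the first letter of $s_{j+1}$, and let $a_j\coloneqq\lozenge$ otherwise. Then $s_j$ fits $(a_{j-1},a_j)$. Each of $a_{j-1},a_j$ is either $\lozenge$ or occurs both in $s_j$ and outside its child, so it lies in the boundary of that child. The edges $a_{j-1}a_j$ thus form a $c$-selection with an Euler trail from $a$ to $b$. Its weight is at most $\len(a_0s_1a_1\cdots s_ca_c)$. This equals $\len(as_1\cdots s_cb)$, because each inserted $a_j$ lies on a shortest path between its two neighbors in the sequence.
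\end{proof}

\section[An Algorithm Parameterized by the Number k of Splits]{An Algorithm Parameterized by the Number {\boldmath$k$} of Splits}\label{sec:splits}

Fix an inner node $X$ of $T^+$. We evaluate \cref{lem:euler} by adding its children one at a time.

\subsection{Ordering the Children}

We list the children greedily. At any moment, call a letter \emph{pending} if it occurs both in a listed and in an unlisted child. Repeat the following until all children are listed.
\begin{itemize}
\item If some letter is pending, \emph{choose} one, and list one by one all unlisted children in which it occurs.
\item Otherwise, \emph{restart} by listing any one unlisted child.
\end{itemize}
Let $Y_1,\dots,Y_c$ be the resulting order, and put $L_i\coloneqq L(Y_1)\cup\dots\cup L(Y_i)$.

\begin{lemma}[Small Boundaries]\label{lem:order}
In a positive instance, every $\partial L_i$ contains at most $2k+5$ unsplit letters. Consequently, $|\partial L_i|\le3k+6$.
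\end{lemma}

\begin{proof}
A letter of $\partial L_i$ either lies in $\partial X$ or is pending just after $Y_i$ is listed. By \cref{obs:intervals}, $\partial X$ contains at most two unsplit letters. It remains to show that at most $2k+3$ unsplit letters are pending at any moment.

Let $U$ consist of the leaves of all children listed in or after the latest restart, together with all runs of the letters chosen since then. No letter was pending just before that restart, so every pending letter occurs in $U$.

The set $U$ starts as a single interval. Choosing a letter $x$ adds its $r(x)$ runs, one of which already meets $U$. So the number of maximal intervals of $U$ grows by at most $r(x)-1$. Listing a child in which $x$ occurs then adds an interval that meets $U$, so this number does not grow. No letter is chosen twice. Hence $U$ is always a union of at most $1+\sum_x(r(x)-1)\le k+1$ intervals.

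A pending letter other than the most recently chosen one has never been chosen. Its occurrences in unlisted children therefore lie outside $U$, so it belongs to $\partial U$. By \cref{obs:intervals}, at most $2(k+1)+1$ pending letters are unsplit.

Adding the split letters and $\lozenge$ gives the bound on $|\partial L_i|$.
\end{proof}

\subsection{The Dynamic Program}

\begin{definition}[Records]
An $i$-selection is \emph{viable} if all its odd-degree vertices lie in $\partial L_i$ and each of its components meets $\partial L_i$. Its \emph{record} is then the pair $(O,\mathcal P)$, where $O$ is its set of odd-degree vertices and $\mathcal P\coloneqq\{V(C)\cap\partial L_i\mid C\text{ is a component}\}$. The table $R_i$ stores, for each record that occurs, the minimum weight of a viable $i$-selection with that record.
\end{definition}

\begin{lemma}[Record Update]\label{lem:update}
Let $F$ be an $(i-1)$-selection and let $x,y\in\partial Y_i$. If $F+xy$ is viable, then so is $F$. If $F$ is viable, then its record and the edge $xy$ determine whether $F+xy$ is viable and, if so, the record of $F+xy$.
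\end{lemma}

\begin{proof}
A vertex of $F$ outside $\partial L_{i-1}$ is a letter that occurs only in $L_{i-1}$. It is therefore different from $x$ and $y$ and lies outside $\partial L_i$. So a vertex or component that violates viability in $F$ still does so in $F+xy$.

For the same reason, if $F$ has record $(O,\mathcal P)$, then $\mathcal P$ shows where $x$, $y$, and the elements of $\partial L_i$ lie in $F$. The odd-degree vertices of $F+xy$ form the set $O'\coloneqq O\triangle\{x\}\triangle\{y\}$. Merge $\{x,y\}$ and all sets of $\mathcal P$ that meet it into one set, and then intersect every set with $\partial L_i$. The resulting family $\mathcal P'$ consists of the intersections of the components of $F+xy$ with $\partial L_i$. Thus $F+xy$ is viable exactly if $O'\subseteq\partial L_i$ and $\emptyset\notin\mathcal P'$, and its record is then $(O',\mathcal P')$.
\end{proof}

We start from the single entry $R_0[(\emptyset,\emptyset)]=0$. By \cref{lem:update}, we obtain $R_i$ by extending each entry of $R_{i-1}$ by each edge $xy$ with $x,y\in\partial Y_i$, adding $\opt_{Y_i}(x,y)$, and keeping the least weight for every resulting record. Since $\partial L_c=\partial X$, \cref{lem:euler} and Euler's theorem give
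\begin{equation}\label{eq:extract}
\opt_X(a,b)=\min\bigl\{\,R_c[(\{a\}\triangle\{b\},\{S\})]\bigm| a\in S\subseteq\partial X\,\bigr\},
\end{equation}
where missing entries count as $\infty$.

\thmsplits*

\begin{proof}
Reject if $m\ge n+k$, as \cref{lem:words} allows. Otherwise $T^+$ has $\bigO(n+k)$ nodes, which we process bottom-up. At an inner node $X$, list the children greedily, compute $\partial L_i$ and $R_i$ after each child, and read off $\opt_X$ from~\eqref{eq:extract}. Reject as soon as some $|\partial L_i|$ exceeds $3k+6$, which is correct by \cref{lem:order}. The value at the root decides the instance.

All boundaries that we keep have size at most $3k+6$. So a table has at most $N\coloneqq2^{3k+6}(3k+7)^{3k+6}$ entries, and a child offers $\bigO(k^2)$ edges. With the tables stored in balanced search trees, computing one table or evaluating~\eqref{eq:extract} for all $a,b$ takes time $Nk^{\bigO(1)}$.

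The boundaries and the greedy order cost $k^{\bigO(1)}$ per child, because a letter that occurs in two disjoint sets lies in the boundary of both. Store with each boundary letter its number of occurrences in the set. Then $\partial L_i$ arises from $\partial L_{i-1}$ and $\partial Y_i$ by adding these counts and dropping every letter whose count reaches its degree in $G$. Also keep, for each letter, a doubly linked list of the unlisted children that have it in their boundary. The pending letters are the letters of $\partial L_i$ whose list is nonempty.

To construct a solution, store with each table entry the record and the edge that produced it. Going top-down from the pair $(\lozenge,\lozenge)$ at the root, recover an optimal selection at each inner node and find its Euler trail. The trail orders the children and assigns each of them a pair $(a,b)$. By the first half of the proof of \cref{lem:euler}, this yields an optimal arrangement, and \cref{lem:words} turns it into a solution.

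The total time is $\bigO(Nk^{\bigO(1)}\cdot n+m)$, and $N=2^{\bigO(k\log k)}$.
\end{proof}

\section[A Single-Exponential Bound in k]{A Single-Exponential Bound in {\boldmath$k$}}

The bound $N$ allows for every partition of the boundary. Few of these partitions occur, since the children are disjoint intervals of a witness.

\begin{lemma}[Few Records]\label{lem:count}
In a positive instance, every table $R_i$ has at most $2\cdot9^{4k+5}$ entries.
\end{lemma}

\begin{proof}
Let $F$ be a viable $i$-selection. In the edge of each child $Y_j$, replace every end that is a letter by a run of this letter that meets $L(Y_j)$. Let $\widetilde F$ be the resulting multigraph, and call a run \emph{used} if it is a vertex of $\widetilde F$. If the edge of $Y_j$ joins two different runs, then every run strictly between them is contained in $L(Y_j)$. Such a run meets no other child and is therefore unused. Hence each component of $\widetilde F-\lozenge$ is an interval in the left-to-right order of the used runs.

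\emph{Mark} the runs of the split letters and of the letters in $\partial L_i$; this does not depend on $F$. The split letters have at most $2k$ runs in total, so by \cref{lem:order} at most $4k+5$ runs are marked. Note down whether $\lozenge$ is a vertex of $\widetilde F$. For each marked run, note down either that it is unused or the following three bits:
\begin{enumerate}
\item the parity of its degree in $\widetilde F$;
\item whether its component of $\widetilde F-\lozenge$ contains the next used marked run;
\item whether this component has an edge to $\lozenge$.
\end{enumerate}
There are at most $2\cdot9^{4k+5}$ possible notes, and we claim that they determine the record $(O,\mathcal P)$ of $F$.

By the interval property, the notes determine how the components of $\widetilde F$ intersect the set consisting of $\lozenge$ and the marked runs. We recover $F$ from $\widetilde F$ by identifying used runs of the same letter, which involves only marked runs. Since every component of $F$ meets $\partial L_i$, the notes determine $\mathcal P$. They also give the degree parity of every letter in $\partial L_i$. All other letters have even degree in $F$, so the handshake lemma gives the parity of $\lozenge$. This determines $O$.
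\end{proof}

\thmsingle*

\begin{proof}
Run the algorithm of \cref{thm:splits}, and reject as soon as a table exceeds the bound of \cref{lem:count}. The same analysis applies with $N=2\cdot9^{4k+5}$. As $9^4<2^{13}$, we have $Nk^{\bigO(1)}=\bigO(2^{13k})$.
\end{proof}

\section[An Algorithm Parameterized by the Maximum Degree of T]{An Algorithm Parameterized by the Maximum Degree of {\boldmath$T$}}

When a node has few children, \cref{lem:euler} can instead be evaluated over subsets, as in~\cite{HK62,BDW98,FGMN26}.

\thmdegree*

\begin{proof}
Reject if $m\ge n+k$. Compute the boundaries of the nodes of $T$ bottom-up by adding counts as before, in total time $\bigO(kn+m)$. Reject as soon as one has more than $k+3$ elements, which is correct by \cref{obs:intervals}.

The words of a top vertex $u$ are the permutations of its neighbors. So $\opt_u(a,b)=\infty$ if $a=b\ne\lozenge$ and $\deg(u)>1$. Otherwise, $\opt_u(a,b)$ is $2\deg(u)$ minus one for each of $a,b$ that differs from $\lozenge$.

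Let $X$ be an inner node of $T$ with children $Y_1,\dots,Y_c$, where $c\le\Delta$, and fix $a\in\partial X$. For $I\subseteq[c]$ and $y\in\bigcup_j\partial Y_j$, let $D(I,y)$ be the minimum weight of a trail from $a$ to $y$ that consists of one edge for each child $Y_j$ with $j\in I$. Then $D(\emptyset,a)=0$ and $D(\emptyset,y)=\infty$ for $y\ne a$. For nonempty $I$, considering the last edge gives
\[
D(I,y)=\min\{\,D(I\setminus\{j\},x)+\opt_{Y_j}(x,y)\mid j\in I\text{ and }x,y\in\partial Y_j\,\}.
\]
By \cref{lem:euler}, $\opt_X(a,b)=D([c],b)$. Over all choices of $a$, this takes time $\bigO(2^c\,c\,k^3)$, and the numbers $c$ sum to less than $2n$. A solution is recovered top-down as before.
\end{proof}

\section{Concluding Remarks}

Under the Exponential Time Hypothesis, \prob has no $2^{o(k)}(n+m)^{\bigO(1)}$-time algorithm, even when $T$ is a star~\cite{FGMN26}. The dependence on $k$ in \cref{thm:single} is thus optimal up to the constant in the exponent, which we have not tried to minimize.

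For stars, Firbas et al.\ use a kernel to obtain time $\bigO(2^{17k}k^7+(n+m)^2)$. \Cref{thm:single} needs no kernel, has a smaller base, and is linear in the input size. However, its bound is a product and theirs is a sum, so neither implies the other. It is natural to ask whether \prob has a polynomial kernel for arbitrary trees.

\end{document}
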